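\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\dmr}{\mathfrak{dmr}_0}
\newcommand{\krv}{\mathfrak{krv}_2}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\two}[1]{2^{\{#1\}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\title[Free generators in $\mathfrak{krv}_2$ and $\mathfrak{dmr}_0$]
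{On free generators in the Kashiwara--Vergne\\ and double shuffle Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma_3,\sigma_5,\ldots$ be homogeneous elements of the
Kashiwara--Vergne Lie algebra, or of the double shuffle Lie algebra, such that
$x^{2k}y$ occurs in $\sigma_{2k+1}$. We show that they satisfy no Lie
relation. This was known for elements of the Grothendieck--Teichm\"uller Lie
algebra. We also show that Zagier's formula for
$\zeta(2,\ldots,2,3,2,\ldots,2)$ follows from the regularized double shuffle
relations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\K$ be a field of characteristic zero. The Lie polynomials in two
variables $x,y$ over $\K$, with the Ihara bracket, contain three nested
weight-graded Lie algebras
\begin{equation}\label{eq:chain}
  \grt\subseteq\dmr\subseteq\krv .
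\end{equation}
They are Drinfeld's Grothendieck--Teichm\"uller Lie algebra \cite{Drinfeld},
Racinet's double shuffle Lie algebra \cite{Racinet}, and the Kashiwara--Vergne
Lie algebra of Alekseev and Torossian \cite{AT}, from which we omit the central
element of weight one. The inclusions are due to Furusho \cite{Furusho}, and to
Schneps \cite{Schneps12,Schneps25} and Enriquez--Furusho \cite{EF}. Both are
conjectured to be equalities, and both conjectures are open.

We call a family $\sigma_3,\sigma_5,\ldots$ \emph{admissible} if each
$\sigma_{2k+1}$ is homogeneous of weight $2k+1$ and its coefficient
$[x^{2k}y]\sigma_{2k+1}$ is non-zero. Drinfeld constructed admissible families
in $\grt$, and the structure of this Lie algebra is now known.

\begin{theorem}[Brown, Willwacher, OpenAI]\label{thm:known}
Every admissible family in $\grt$ freely generates a Lie subalgebra, and this
subalgebra is all of $\grt$.
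\end{theorem}

Freeness was proved by Brown \cite{Brown} for families of motivic origin, and
by Willwacher \cite{W1} for all admissible families in $\grt$. Generation, the
other half of the Deligne--Drinfeld conjecture, was proved by OpenAI
\cite{OpenAI}; see also \cite{W2,Hirose,ES}. These results do not apply to a
family in $\dmr$ or $\krv$, because its members are not known to satisfy the
pentagon equation. We show that freeness does not require this equation.
Write $\gr$ for the associated graded of the lower central series.

\begin{theorem}\label{thm:main}
Let $\mathfrak g$ be $\krv$ or $\dmr$. Every admissible family in
$\mathfrak g$ freely generates a Lie subalgebra $\mathfrak f$. Moreover, the
morphism of Lie algebras $\gr\mathfrak f\to\gr\mathfrak g$ has a left inverse.
\end{theorem}

The arithmetic input of \cite{Brown,W1} is an identity of Zagier
\cite{Zagier}, which Terasoma \cite{Terasoma} extended to all Drinfeld
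associators. Whether it follows from the double shuffle relations was studied
by Li and Qin \cite{LiQin}, who gave partial evidence. Our second result
answers this question. We write $\two{q}$ for a string of $q$ twos, and order
the arguments as in
$\zeta(n_1,\ldots,n_r)=\sum_{0<m_1<\cdots<m_r}m_1^{-n_1}\cdots m_r^{-n_r}$.

\begin{theorem}\label{thm:zagier}
Every $\K$-valued solution $\zeta$ of the regularized double shuffle relations
satisfies, for all $a,b\geq0$,
\begin{equation}\label{eq:zagier}
  \zeta(\two a,3,\two b)=2\sum_{r=1}^{a+b+1}(-1)^r
  \left[\binom{2r}{2a+2}-(1-2^{-2r})\binom{2r}{2b+1}\right]
  \zeta(2r+1)\,\zeta(\two{a+b+1-r}).
\end{equation}
\end{theorem}

The new step is Proposition~\ref{prop:vanishing}. It shows that the
coefficients of an element of $\krv$ that enter Brown's argument are determined
by its leading coefficient. To prove it we view the element as a function on
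pairs of matrices. The divergence equation makes this function invariant under
a form of Katz's middle convolution \cite{Katz}. This invariance is related to
the theorem of Kawamura and Maesaka \cite{KM} that the Kashiwara--Vergne
equations amount to the shuffle relations and the harmonic relations with one
factor of depth one. We use it to move the critical coefficients to a tensor
product of two representations of dimension two, where the Lie condition
controls them. This last idea was suggested by the role of the Selberg integral
in \cite{Terasoma} and by Anderson's evaluation of that integral
\cite{Anderson}. The $2$-adic argument that then gives freeness is due to Brown
\cite{Brown}, and was adapted to arbitrary families in \cite{W1}. We include a
short version of it.

\begin{remark}
We do not prove that the inclusions \eqref{eq:chain} are equalities. Both
theorems would follow from these equalities and the results quoted above; here
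they are proved unconditionally. Some equation on the family is needed in
Theorem~\ref{thm:main}: the admissible family $\sigma_{2k+1}=\ad_x^{2k}y$
satisfies the Ihara--Takao relation
$\{\sigma_3,\sigma_9\}=3\{\sigma_5,\sigma_7\}$, see \cite{Ihara}.
\end{remark}

\subsection*{Declaration of AI usage}
The proofs and the text of this paper were produced by an AI system.

\section{Recollections on the Kashiwara--Vergne Lie algebra}
\label{sec:background}

\subsection{Words and the Ihara bracket}
The weight of a word in $x,y$ is its length, and $[w]f$ is the coefficient of
the word $w$ in $f\in\K\langle x,y\rangle$. If $f$ has no constant term we
write $f=f_xx+f_yy$. We denote by $|f|$ the image of $f$ in the span of the
cyclic words, and we put
\[
  y_k=x^{k-1}y\qquad(k\geq1).
\]
Reversing all words multiplies a Lie polynomial of weight $n$ by $(-1)^{n-1}$.

For a Lie polynomial $\psi$, let $d_\psi$ be the derivation with $d_\psi x=0$
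and $d_\psi y=[y,\psi]$. The Ihara bracket is
$\{\psi,\phi\}=[\psi,\phi]+d_\psi\phi-d_\phi\psi$. Both $\psi\mapsto d_\psi$
and $\psi\mapsto s_\psi$, where
\[
  s_\psi(f)=\psi f+d_\psi f ,
\]
are representations of this bracket on $\K\langle x,y\rangle$.

\subsection{The Lie algebra \texorpdfstring{$\krv$}{krv2}}
A \emph{KV pair} of weight $n\geq2$ is a pair $(A,B)$ of Lie polynomials of
weight $n$ such that, for some $\kappa\in\K$,
\begin{align}
  [x,A]+[y,B]&=0,\label{eq:kv1}\\
  |A_xx+B_yy|&=\kappa\,|(x+y)^n-x^n-y^n|.\label{eq:kv2}
\end{align}
The corresponding derivations $x\mapsto[x,A]$, $y\mapsto[y,B]$ span a Lie
algebra \cite{AT}. Such a derivation differs from $d_{B-A}$ by an inner
derivation. In weights at least two, $d_\psi$ is inner only for $\psi=0$, and
\eqref{eq:kv1} with $A=B$ forces $A=0$. Hence
\[
  (A,B)\longmapsto\psi=B-A
\]
is an injective morphism to the Lie polynomials with the Ihara bracket. We
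denote its image by $\krv$.

For $\psi\in\grt$ and $z=-x-y$, the pair $(\psi(z,x),\psi(z,y))$ is a KV pair
\cite[Theorem~4.1]{AT}. The antisymmetry and hexagon equations give
$\psi(z,y)-\psi(z,x)=\psi(x,y)$. Thus $\grt\subseteq\krv$.

\subsection{Hamiltonians}
The \emph{Hamiltonian} of a KV pair is $H=xA+yB$, cf.\ \cite{Drinfeld,AKKN}.
We use two operators on cyclic words of length at least three. The operator
$\partial$ deletes one letter $x$, in all possible ways. The operator $\mu$ is
the sum, over all pairs of cyclically adjacent letters, of the contraction
\[
  xx\mapsto x,\qquad yy\mapsto y,\qquad xy\mapsto0,\qquad yx\mapsto0 .
\]

\begin{lemma}\label{lem:ham}
Let $(A,B)$ be a KV pair of weight $n$, and let $\psi=B-A$.
\begin{enumerate}[label=(\roman*)]
\item The coefficients of $H$ are invariant under cyclic rotation of words,
and reversal multiplies $H$ by $(-1)^{n-1}$.
\item For every word $w$ one has $[w]\psi=[yw]H-[xw]H$.
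\item For scalars $\alpha,\alpha'$ one has $|H(x+\alpha,y+\alpha')|=|H|$.
In particular $\partial|H|=0$.
\item One has $\mu|H|=(n+1)\,|A_xx+B_yy|$.
\item One has $n\kappa=[x^{n-1}y]\psi$, and this number is zero if $n$ is even.
\end{enumerate}
Assertions {\rm(i)--(iv)} use only \eqref{eq:kv1}.
\end{lemma}

\begin{proof}
Equation \eqref{eq:kv1} reads $xA+yB=Ax+By$, which gives (i). Assertion (ii)
follows from the definition of $H$. Lie polynomials of weight at least two are
unchanged by scalar shifts of $x$ and $y$, and $|A|=|B|=0$. This gives (iii).
By (i), the $n+1$ adjacent pairs contribute equally to $\mu|H|$. The pair
formed by the last and the first letter contributes $|A_xx+B_yy|$, whence (iv).

By (i) we have $[x^{n-1}y]A=[x^ny]H=[yx^n]H=[x^n]B=0$. The part of $A$ of
degree one in $y$ is a multiple of $\ad_x^{n-1}y$, so it vanishes. The
coefficient of $|x^{n-1}y|$ in \eqref{eq:kv2} now gives
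$n\kappa=[x^{n-1}y]B=[x^{n-1}y]\psi$. This is the coefficient in $H$ of the
palindrome $yx^{n-1}y$, and by (i) it vanishes for even $n$.
\end{proof}

\subsection{The double shuffle Lie algebra}
We normalize the sign of $y$ so that $\dmr$ contains $\grt$. Thus a Lie
polynomial $\psi$ of weight $n\geq3$ belongs to $\dmr$ if, for $f=\psi(x,-y)$,
the element
\[
  f_yy+\frac{(-1)^{n-1}}{n}\bigl([x^{n-1}y]f\bigr)y^n
  \in\K\langle y_1,y_2,\ldots\rangle
\]
is primitive for the coproduct $y_k\mapsto\sum_{i+j=k}y_i\otimes y_j$, where
$y_0=1$. The theorem of \cite{Schneps12,Schneps25,EF} states that for such
$\psi$ there is a KV pair $(A,B)$ with $B=\psi(-x-y,y)$. We translate this to
our conventions.

\begin{lemma}\label{lem:dmr}
One has $\dmr\subseteq\krv$.
\end{lemma}

\begin{proof}
Let $\psi$ and $(A,B)$ be as above, and let $\tau$ be the involution
$x\mapsto-x-y$, $y\mapsto y$. The pair $(-\tau A,\tau B-\tau A)$ satisfies
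\eqref{eq:kv1}. Its Hamiltonian is $\tau H$, and the difference of its entries
is $\tau B=\psi$. It remains to check \eqref{eq:kv2}.

The operator $\tau\mu\tau$ is given by the contraction $xx\mapsto-x$,
$yy\mapsto y$, $xy\mapsto-y$, $yx\mapsto-y$. Hence
$\tau\mu\tau=\mu-2\partial$, and $\mu|\tau H|=\tau\mu|H|$ by
Lemma~\ref{lem:ham}(iii). The right-hand side of \eqref{eq:kv2} is
$\tau$-invariant for odd $n$ and zero for even $n$. The claim follows from
Lemma~\ref{lem:ham}(iv).
\end{proof}

\section{Hamiltonians as functions on matrices}\label{sec:matrices}

In this section $H$ is the Hamiltonian of a KV pair of weight $n$ with
$\kappa=0$. In particular $\mu|H|=0$. The polynomial $H(y,x)$ is again such a
Hamiltonian, namely that of the pair $(B(y,x),A(y,x))$. All matrices have
entries in a commutative $\K$-algebra $R$.

\subsection{Loops}
A \emph{loop} of size $d$ is a formal series
\[
  L(t)=1-\sum_{k\geq1}L_kt^{-k},\qquad L_k\in\operatorname{Mat}_d(R).
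\]
Loops of size one are called \emph{scalar}. The word $x^{n+1}$ does not occur
in $H$, so $|H|$ is a linear combination of non-empty cyclic words in
$y_1,y_2,\ldots$. Define $\cH(L)\in R$ by substituting $L_k$ for $y_k$ in $|H|$
and taking the trace.

Let $X,Y$ be square matrices of the same size, and let $Y=PQ$ be a
factorization into rectangular matrices. Cyclicity of the trace gives
\begin{equation}\label{eq:realization}
  \tr H(X,Y)=\cH\bigl(1-Q(t-X)^{-1}P\bigr).
\end{equation}
If all non-zero rows of $Y$ have their index in a set $I$, we can take for $Q$
the rows of $Y$ indexed by $I$, and for $P$ the inclusion of these coordinates.
The loop in \eqref{eq:realization} is then the $I\times I$ submatrix of
$1-Y(t-X)^{-1}$. We call it the \emph{loop of $(X,Y)$ on $I$}.

\begin{proposition}\label{prop:invariance}
For every loop $L$, every scalar loop $g$ and every $\alpha\in R$,
\[
  \cH\bigl(L(t-\alpha)\bigr)=\cH(L),\qquad \cH(gL)=\cH(L).
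\]
If $n$ is odd, then also $\cH(L^T)=\cH(L)$.
\end{proposition}

\begin{proof}
Since $\sum_k y_kt^{-k}=(t-x)^{-1}y$, replacing $t$ by $t-\alpha$ amounts to
replacing $x$ by $x+\alpha$. So the first identity is
Lemma~\ref{lem:ham}(iii). The reversal of $|y_{k_1}\cdots y_{k_r}|$ is
$|y_{k_r}\cdots y_{k_1}|$, so the last identity follows from
Lemma~\ref{lem:ham}(i).

Consider a cyclic word in the $y_k$. On a letter $y_k$ with $k\geq2$, the
operators $\mu$ and $\partial$ act by $y_k\mapsto(k-2)y_{k-1}$ and
$y_k\mapsto(k-1)y_{k-1}$. A letter $y_1$ is preceded by a $y$, so $\mu$ deletes
it. Therefore $\mu-\partial$ is induced by the derivation
\[
  y_1\mapsto1,\qquad y_k\mapsto-y_{k-1}\quad(k\geq2).
\]
This derivation describes the variation of $L$ under multiplication by
$1-\eps t^{-1}$, where $\eps^2=0$. As $(\mu-\partial)|H|=0$, this
multiplication preserves $\cH$. Conjugating by a translation of $t$, we see
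that multiplication by $1-\eps(t-\alpha)^{-1}$ preserves $\cH$ for an
indeterminate $\alpha$. Taking the coefficient of $\alpha^{m-1}$, the same
holds for $1-\eps t^{-m}$, for every $m\geq1$. Hence the polynomial
$\lambda\mapsto\cH(\exp(\lambda\log g)L)$ has zero derivative, and its values
at $0$ and $1$ agree.
\end{proof}

\begin{lemma}\label{lem:small}
The function $\cH$ vanishes on scalar loops. Moreover $\tr H(X,Y)=0$ in each of
the following cases.
\begin{enumerate}[label=(\roman*)]
\item One of $X,Y$ is the product of a column and a row.
\item $X$ and $Y$ are $2\times2$ matrices.
\item $X=X_1\otimes1+1\otimes X_2$ and $Y=Y_1\otimes1+1\otimes Y_2$, with
$2\times2$ matrices $X_i,Y_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a scalar loop, $\cH(g)=\cH(1)=0$. Together with \eqref{eq:realization} this
proves (i) for $Y$. Applying it to $H(y,x)$ proves (i) for $X$.

Assertion (ii) is a polynomial identity in the matrix entries, so we may check
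it over an algebraic closure of $\K$. By Lemma~\ref{lem:ham}(iii) we may
subtract an eigenvalue from $Y$, and then (i) applies.

In case (iii) put $A_i=A(X_i,Y_i)$. Since $A$ is a Lie polynomial of weight at
least two, $A(X,Y)=A_1\otimes1+1\otimes A_2$ and $\tr A_i=0$. The same holds
for $B$. Thus
\[
  \tr H(X,Y)=2\tr H(X_1,Y_1)+2\tr H(X_2,Y_2),
\]
which vanishes by (ii).
\end{proof}

\subsection{The second variation}
Let $\ell,\ell'$ be scalar loops and let $e,f\in t^{-1}R[[t^{-1}]]$. In the
trace of a product of $2\times2$ matrices, the two off-diagonal positions occur
equally often in each term. Since $\cH(\ell)=\cH(\ell')=0$, we can write
\begin{equation}\label{eq:beta}
  \cH\begin{pmatrix}\ell&e\\ f&\ell'\end{pmatrix}
  =\beta_{\ell,\ell'}(e,f)
  +(\text{terms of degree at least two in each of $e$ and $f$}).
\end{equation}
Here $\beta_{\ell,\ell'}$ is bilinear in $e,f$ and polynomial in the
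coefficients of $\ell,\ell'$. By Proposition~\ref{prop:invariance}, the form
$\beta_{\ell,\ell'}$ is symmetric when $n$ is odd.

\section{Universal level-one coefficients}\label{sec:coefficients}

\begin{proposition}\label{prop:vanishing}
Let $\psi\in\krv$ be homogeneous of weight $n$, with $[x^{n-1}y]\psi=0$. Then
none of the words
\[
  y_2^k,\qquad y_2^kx,\qquad y_2^by_3y_2^a\qquad(k\geq1,\ a,b\geq0)
\]
occurs in $\psi$.
\end{proposition}

By Lemma~\ref{lem:ham}(v), the hypothesis always holds in even weight. In odd
weight we will deduce the following formulas.

\begin{proposition}\label{prop:universal}
Let $\psi\in\krv$ be homogeneous of weight $2k+1$, with $[x^{2k}y]\psi=1$. Then
$[y_2^kx]\psi=-2$, and for $a+b=k-1$,
\begin{equation}\label{eq:cab}
  [y_2^by_3y_2^a]\psi=c_{a,b}
  :=2(1-2^{-2k})\binom{2k}{2b+1}-2\binom{2k}{2a+2}.
\end{equation}
\end{proposition}

\subsection{A consequence of the Lie condition}

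\begin{lemma}\label{lem:tensor}
Let $H$ be as in Section~\ref{sec:matrices}, with $n$ odd. Let $p,q$ be
non-zero elements of a field containing $\K$, and put
\[
  \ell_\pm=1\pm\frac qt,\qquad e_\pm=\frac1{t(t\mp p)} .
\]
Then $\beta_{\ell_+,\ell_-}(e_+,e_-)=0$.
\end{lemma}

\begin{proof}
Write $\beta=\beta_{\ell_+,\ell_-}$, and let $\delta$ be an indeterminate.
First take
\[
  X=\diag(0,0,\pm p),\qquad
  P=\begin{pmatrix}1&0\\0&1\\1&1\end{pmatrix},\qquad
  Q=\begin{pmatrix}\delta-q&\delta&-\delta\\
                   \delta&\delta+q&-\delta\end{pmatrix}.
\]
Then
\[
  1-Q(t-X)^{-1}P=\begin{pmatrix}\ell_+&0\\0&\ell_-\end{pmatrix}
  \pm\delta p\,e_\pm\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
The matrix $X$ has rank one, so $\cH$ vanishes on this loop by
\eqref{eq:realization} and Lemma~\ref{lem:small}(i). The coefficient of
$\delta^2$ in \eqref{eq:beta} gives
\begin{equation}\label{eq:diagonal}
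  \beta(e_+,e_+)=\beta(e_-,e_-)=0 .
\end{equation}

Next apply Lemma~\ref{lem:small}(iii) to
\[
  X_1=\begin{pmatrix}p/2&\delta\\ \delta&-p/2\end{pmatrix},\qquad
  X_2=\begin{pmatrix}-p/2&\delta\\ \delta&p/2\end{pmatrix},\qquad
  Y_1=Y_2=\diag(-q/2,q/2).
\]
The resulting matrices are
\[
  X=\begin{pmatrix}0&\delta&\delta&0\\ \delta&p&0&\delta\\
     \delta&0&-p&\delta\\ 0&\delta&\delta&0\end{pmatrix},
  \qquad Y=\diag(-q,0,0,q).
\]
The resolvent $G=(t-X)^{-1}$ has
$G_{11}\equiv G_{44}\equiv t^{-1}\pmod\delta$ and
\[
  G_{14}=G_{41}\equiv\frac{\delta^2}{t^2}\Bigl(\frac1{t-p}+\frac1{t+p}\Bigr)
  =\frac{\delta^2}{p}(e_+-e_-)\pmod{\delta^3}.
\]
The loop of $(X,Y)$ on $\{1,4\}$ is
\[
  \begin{pmatrix}1+qG_{11}&qG_{14}\\-qG_{41}&1-qG_{44}\end{pmatrix},
\]
and $\cH$ vanishes on it. The coefficient of $\delta^4$ in \eqref{eq:beta}
gives $\beta(e_+-e_-,e_+-e_-)=0$. Since $\beta$ is symmetric, the lemma follows
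from \eqref{eq:diagonal}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:vanishing}}
Let $H$ be the Hamiltonian of the KV pair of $\psi$. We have $\kappa=0$ by
Lemma~\ref{lem:ham}(v), so Section~\ref{sec:matrices} applies. If $w$ is one of
the words in the proposition, then each of $|xw|$ and $|yw|$ has one of the
forms
\begin{equation}\label{eq:types}
  |y_jy_2^a|,\qquad |y_2^ay_3y_2^by_3|,\qquad |y_2^ay_3y_2^by_1|
  \qquad(j\geq1,\ a,b\geq0).
\end{equation}
By Lemma~\ref{lem:ham}(i), the coefficient of a cyclic word in $|H|$ is a
positive multiple of the coefficient in $H$ of any of its representatives. By
Lemma~\ref{lem:ham}(ii), it therefore suffices to show that the cyclic words
\eqref{eq:types} do not occur in $|H|$. The last two types have even weight, so
for them we may assume that $n$ is odd.

\smallskip\noindent\emph{The first type.}
Evaluate $\cH$ on a scalar loop with indeterminate coefficients. The only
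cyclic word that contributes to the monomial $L_jL_2^a$ is $|y_jy_2^a|$. Its
coefficient is therefore zero by Lemma~\ref{lem:small}.

\smallskip
For the other two types we work over $\K(r,s)[\eps]/(\eps^2)$, with
indeterminates $r,s$. Put
\[
  \eta=s-r,\qquad g=\frac{(t-r)(t+s)}{t^2},\qquad
  \beta_0=\beta_{1-r^2t^{-2},\,1-s^2t^{-2}} .
\]
Only words of the first type contribute to $\beta_0(t^{-2},t^{-j})$. Hence
\begin{equation}\label{eq:null}
  \beta_0(t^{-2},f)=\beta_0(f,t^{-2})=0\qquad\text{for all }f.
\end{equation}
For $i,j\in\{1,3\}$, the coefficient of $r^{2a}s^{2b}$ in
$\beta_0(t^{-i},t^{-j})$ is a positive multiple of the coefficient of
$|y_2^ay_iy_2^by_j|$ in $|H|$.

\smallskip\noindent\emph{The second type.}
Let $L$ be the loop on $\{1,2\}$ of the pair
\[
  X=\begin{pmatrix}-s&0\\0&r\end{pmatrix},\qquad
  Y=\begin{pmatrix}\eta&1\\ \eps&\eta\end{pmatrix}.
\]
Then
\[
  gL=\begin{pmatrix}1-r^2t^{-2}&-t^{-1}-st^{-2}\\
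      -\eps(t^{-1}-rt^{-2})&1-s^2t^{-2}\end{pmatrix}.
\]
By Proposition~\ref{prop:invariance} and Lemma~\ref{lem:small}(ii) we have
$\cH(gL)=0$. With \eqref{eq:null} this gives $\beta_0(t^{-1},t^{-1})=0$. So no
word $|y_2^ay_1y_2^by_1|$ occurs in $|H|$. The same is true for $|H(y,x)|$.
Exchanging $x$ and $y$ turns $|y_2^ay_3y_2^by_3|$ into
$|y_2^{a+1}y_1y_2^{b+1}y_1|$, so the words of the second type do not occur in
$|H|$.

\smallskip\noindent\emph{The third type.}
We must show that $\beta_0(t^{-3},t^{-1})=0$. We compute $\tr H(X,Y)$ in two
ways for
\[
  X=\begin{pmatrix}-s&1&0\\0&0&1\\0&0&r\end{pmatrix},\qquad
  Y=\begin{pmatrix}\eta&0&0\\0&0&0\\ \eps&0&\eta\end{pmatrix}.
\]
The resolvent is
\[
  G=(t-X)^{-1}=\begin{pmatrix}
   \frac1{t+s}&\frac1{t(t+s)}&\frac1{t(t+s)(t-r)}\\[2pt]
   0&\frac1t&\frac1{t(t-r)}\\[2pt]
   0&0&\frac1{t-r}\end{pmatrix}.
\]
The loop $L$ of $(X,Y)$ on $\{1,3\}$ satisfies
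\[
  gL=g\begin{pmatrix}1-\eta G_{11}&-\eta G_{13}\\
        -\eps G_{11}&1-\eta G_{33}-\eps G_{13}\end{pmatrix}
    =\begin{pmatrix}1-r^2t^{-2}&-\eta t^{-3}\\
        -\eps(t^{-1}-rt^{-2})&1-s^2t^{-2}-\eps t^{-3}\end{pmatrix}.
\]
By Proposition~\ref{prop:invariance}, \eqref{eq:beta} and \eqref{eq:null},
\begin{equation}\label{eq:first-way}
  \tr H(X,Y)=\eps\eta\,\beta_0(t^{-3},t^{-1}).
\end{equation}

On the other hand, $\tr H(X,Y)=\tr H(X,Y-\eta)$ by Lemma~\ref{lem:ham}(iii).
The first row of $Y-\eta$ is zero, and the loop of $(X,Y-\eta)$ on $\{2,3\}$ is
\[
  \begin{pmatrix}1+\eta G_{22}&\eta G_{23}\\
                 -\eps G_{12}&1-\eps G_{13}\end{pmatrix}
  =\begin{pmatrix}\frac{t+\eta}t&\frac\eta{t(t-r)}\\[2pt]
                  -\frac\eps{t(t+s)}&1+O(\eps)\end{pmatrix}.
\]
Put $p=(s+r)/2$ and $q=(s-r)/2$. Multiply this loop by $t/(t+q)$, and then
replace $t$ by $t-q$. Neither operation changes the value of $\cH$. In the
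notation of Lemma~\ref{lem:tensor}, the result is
\[
  \begin{pmatrix}\ell_+&\eta e_+\\-\eps e_-&\ell_-+O(\eps)\end{pmatrix}.
\]
Hence $\tr H(X,Y)=-\eps\eta\,\beta_{\ell_+,\ell_-}(e_+,e_-)=0$. Comparison with
\eqref{eq:first-way} finishes the proof.
\hfill\qed

\subsection{Terasoma's theorem and proof of Proposition~\ref{prop:universal}}
For a formal series $\Phi$ in $x,y$ put
\begin{equation}\label{eq:zeta-phi}
  \zeta_\Phi(n_1,\ldots,n_r)=(-1)^r[y_{n_r}\cdots y_{n_1}]\Phi .
\end{equation}
For the Knizhnik--Zamolodchikov associator and $n_r\geq2$, these are the
multiple zeta values.

\begin{theorem}[Terasoma \cite{Terasoma}]\label{thm:terasoma}
For every Drinfeld associator $\Phi$, the numbers $\zeta_\Phi$ satisfy
\eqref{eq:zagier}.
\end{theorem}

Fix a rational associator $\Phi_1$, and put
$\Phi_\lambda=\Phi_1(\lambda x,\lambda y)$. For $\sigma$ in the weight
completion of $\grt$, the operator $\exp(s_\sigma)$ maps associators to
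associators \cite{Drinfeld}. Since \eqref{eq:zagier} is homogeneous in the
weight, we obtain for $\lambda\neq0$ that
\begin{equation}\label{eq:orbit}
  \zeta_\Phi\text{ satisfies \eqref{eq:zagier} for }
  \Phi=\exp(s_\sigma)\Phi_\lambda .
\end{equation}
Both sides of \eqref{eq:zagier} are polynomials in $\lambda$, so
\eqref{eq:orbit} also holds for $\Phi_0=1$.

\begin{proof}[Proof of Proposition~\ref{prop:universal}]
By \cite{Drinfeld} there is $\sigma\in\grt$ of weight $2k+1$ with
$[x^{2k}y]\sigma=1$. Applying Proposition~\ref{prop:vanishing} to
$\psi-\sigma$, we may assume that $\psi=\sigma$. Up to terms of higher weight,
$\exp(s_\sigma)1=1+\sigma$. For this series and $a+b=k-1$, only the term $r=k$
of \eqref{eq:zagier} survives, and \eqref{eq:orbit} gives \eqref{eq:cab}.

The derivation $x\mapsto1$, $y\mapsto0$ annihilates $\psi$. Taking the
coefficient of $y_2^k$ in this identity gives
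$[y_2^kx]\psi=-2\sum_{a+b=k-1}c_{a,b}$. Finally,
\[
  \sum_{a+b=k-1}c_{a,b}=2(1-2^{-2k})2^{2k-1}-2(2^{2k-1}-1)=1 .\qedhere
\]
\end{proof}

\begin{remark}
For $\psi\in\grt$, Proposition~\ref{prop:universal} is
\cite[Proposition~4.1]{W1}, up to an overall factor $(-1)^{k-1}$. This factor
comes from the sign in \eqref{eq:zeta-phi} and has no effect on freeness.
\end{remark}

\section{Level and concatenation}\label{sec:level}

A \emph{Hoffman word} is a possibly empty product of the letters $y_2$ and
$y_3$. Its \emph{level} is the number of letters $y_3$. Thus a word $v$ in
$x,y$ is a Hoffman word if and only if $yvx$ contains neither $yy$ nor $xxx$
and does not end in $xx$. The level is then the number of factors $xx$ in
$yvx$, and it has the parity of the weight.

The element $s_\psi(v)$ is computed from $yvx$ as follows. Insert $\psi$ in the
middle of a factor $yx$, or $-\psi$ in the middle of a factor $xy$, sum over
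all such factors, and remove the two outer letters. Indeed, the two insertions
into a factor $yy$ cancel. In particular, equal adjacent letters are never
separated. It follows that $s_\psi$ preserves the span of the non-Hoffman
words. It therefore acts on the quotient
\[
  \cW\cong\K\langle y_2,y_3\rangle
\]
of $\K\langle x,y\rangle$ by this span, and it does not decrease the level.

\begin{proposition}\label{prop:level}
There are operators $S_1,S_2,\ldots$ on $\cW$, each raising the level by
exactly one, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every $\psi\in\krv$, the operator
$s_\psi-\sum_{k\geq1}([x^{2k}y]\psi)\,S_k$ raises the level by at least two.
\item In the basis of Hoffman words, $S_k$ differs from left multiplication by
\[
  F_k=\sum_{a+b=k-1}c_{a,b}\,y_2^by_3y_2^a
\]
by a matrix with entries in $2\Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
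Suppose first that $\psi$ has weight $2k$. Then $s_\psi$ raises the level by
even amounts. The level is preserved only by inserting $y_2^k$ or its reversal,
and these words do not occur in $\psi$ by Proposition~\ref{prop:vanishing}.

Now let $\psi$ have weight $2k+1$, so that $s_\psi$ raises the level by odd
amounts. If the insertion of a word $w$ into a factor $yx$ raises the level by
one, then $ywx$ contains no $yy$ and exactly one $xx$. So $w=y_2^kx$, or
$w=y_2^by_3y_2^a$ with $a+b=k-1$. For a factor $xy$ we get the reversals of
these words, which have the same coefficients in $\psi$. By
Propositions~\ref{prop:vanishing} and~\ref{prop:universal}, the part of
$s_\psi$ that raises the level by one is $([x^{2k}y]\psi)S_k$, for an operator
$S_k$ independent of $\psi$. This proves (i).

For (ii), the insertions of the palindrome $y_2^kx$ have coefficients $\pm2$
and may be ignored. Let $v$ be a Hoffman word. The factors $yx$ of $yvx$ lie at
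the start of $v$ and at the end of each of its letters $y_2,y_3$. At each of
these places we insert $F_k$. The factors $xy$ are the last two symbols of each
letter. If $\bar w$ is the reversal of $y_2^by_3y_2^a$, then
\[
  x\,\bar w\,y=xy\cdot y_2^ay_3y_2^b .
\]
So the insertions into $xy$ place $-\sum c_{a,b}\,y_2^ay_3y_2^b$ after the
letter in question. What remains is $F_kv$, together with the insertion of
$\sum(c_{a,b}-c_{b,a})\,y_2^by_3y_2^a$ after each letter. Since
$\binom{2k}{2a+1}=\binom{2k}{2b+1}$, formula \eqref{eq:cab} gives
$c_{a,b}-c_{b,a}\in2\Z$.
\end{proof}

\begin{proposition}\label{prop:free}
The operators $S_1,S_2,\ldots$ freely generate an associative algebra.
\end{proposition}

\begin{proof}
Let $\Z_{(2)}$ be the ring of rational numbers with odd denominator. It
contains $N_k=-2^{2k-2}/k$. By \eqref{eq:cab}, the number $c_{a,b}$ differs
from $-2^{1-2k}\binom{2k}{2b+1}$ by an even integer. Using
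$\binom{2k}{2b+1}=\frac{2k}{2b+1}\binom{2k-1}{2b}$ we find
\[
  N_kc_{a,b}\in\frac1{2b+1}\binom{2k-1}{2b}+2\Z_{(2)} .
\]
Thus $N_kF_k$ has coefficients in $\Z_{(2)}$, and its reduction $\bar F_k$
modulo $2$ contains the word $y_3y_2^{k-1}$. By
Proposition~\ref{prop:level}(ii), the operator $N_kS_k$ is defined over
$\Z_{(2)}$ and reduces to left multiplication by $\bar F_k$. Hence
\[
  (N_{k_1}S_{k_1})\cdots(N_{k_m}S_{k_m})(1)\equiv
  \bar F_{k_1}\cdots\bar F_{k_m}\pmod2 .
\]

Order the Hoffman words with a given number of letters lexicographically, with
$y_3>y_2$. All words of $\bar F_k$ have $k$ letters, and the largest is
$y_3y_2^{k-1}$. So the largest word of the product above is
$y_3y_2^{k_1-1}\cdots y_3y_2^{k_m-1}$, which determines $(k_1,\ldots,k_m)$.
These products are therefore linearly independent over $\mathbb F_2$. It
follows that the rational vectors $S_{k_1}\cdots S_{k_m}(1)$ are linearly
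independent over $\Q$, and hence over $\K$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:zagier}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:dmr} we have $\mathfrak g\subseteq\krv$ in both cases.
Rescale the family so that $[x^{2k}y]\sigma_{2k+1}=1$. Let $\mathfrak s$ be the
Lie algebra of operators generated by the $S_k$. By
Proposition~\ref{prop:free} it is free on the $S_k$. Its part $\mathfrak s_m$
of bracket length $m$ raises the level by exactly $m$.

Let $\psi$ lie in the $m$-th term of the lower central series of
$\mathfrak g$. By Proposition~\ref{prop:level}(i), the operator $s_\psi$ raises
the level by at least $m$. Its component raising the level by exactly $m$ lies
in $\mathfrak s_m$, and it vanishes if $\psi$ lies in the next term of the
series. Taking this component defines a morphism of Lie algebras
\[
  \pi\colon\gr\mathfrak g\longrightarrow\mathfrak s
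\]
which sends the class of $\sigma_{2k+1}$ to $S_k$.

Let $\iota\colon\mathfrak s\to\mathfrak g$ be the morphism with
$\iota(S_k)=\sigma_{2k+1}$. Its image is $\mathfrak f$. The composition
$\pi\circ\gr\iota$ fixes the generators of $\gr\mathfrak s=\mathfrak s$, so it
is the identity. If $\iota$ annihilated a non-zero element, then $\gr\iota$
would annihilate its component of smallest bracket length, which is impossible.
Hence $\iota$ is an isomorphism onto $\mathfrak f$, and $\pi$ gives the
required left inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zagier}]
A solution of the regularized double shuffle relations has the form
$\zeta_\Phi$, where $\Phi$ is its shuffle-regularized generating series. After
extending $\K$, choose $\lambda$ with $\zeta_{\Phi_\lambda}(2)=\zeta_\Phi(2)$.
By Furusho's theorem \cite{Furusho}, $\Phi_\lambda$ is also a solution. By
Racinet's theorem \cite{Racinet}, the prounipotent group of $\dmr$ acts
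transitively on the solutions with a given value of $\zeta(2)$. So
$\Phi=\exp(s_\psi)\Phi_\lambda$ for some $\psi$ in the weight completion of
$\dmr$.

By Lemmas~\ref{lem:dmr} and~\ref{lem:ham}(v), the coefficients $[y_n]\psi$
vanish for even $n$. We can therefore choose $\sigma$ in the weight completion
of $\grt$ with $[y_n]\sigma=[y_n]\psi$ for all $n$. Put
$\Phi'=\exp(s_\sigma)\Phi_\lambda$.

By Proposition~\ref{prop:level}(i), the operators $s_\psi$ and $s_\sigma$ agree
on $\cW$ modulo words of level at least two. Hence $\Phi$ and $\Phi'$ have the
same coefficients on Hoffman words of levels zero and one. Both operators raise
the degree in $y$, and $\Phi_\lambda(x,0)=1$, so also
\[
  [y_n]\Phi=[y_n](\Phi_\lambda+\psi)=[y_n](\Phi_\lambda+\sigma)=[y_n]\Phi' .
\]
These are all the coefficients that occur in \eqref{eq:zagier}. By
\eqref{eq:orbit} this identity holds for $\Phi'$, so it holds for $\Phi$.
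\end{proof}

\end{document}
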